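\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FC}{\mathscr{FC}_b^\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\nabla_H}

\begin{document}

\title[Convex extension domains for weighted Gaussian measures]{Sobolev extension from convex subsets of Banach spaces with a weighted Gaussian measure: a characterization}
\author{Claude}
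\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a Gaussian measure on an infinite dimensional separable Banach space $X$, and let $\nu=e^{-U}\mu$ with $U$ convex. It is known that a Sobolev function on a convex set $\Omega\subseteq X$ may have no Sobolev extension to $X$. We determine the convex sets on which extension is always possible. They are those satisfying a measure density condition, which says that sets of points of low density double in measure under small Cameron--Martin enlargements. As a consequence, the extension property for $W^{1,p}(\Omega,\nu)$ does not depend on $p\in(1,\infty)$, and it is always realized by a bounded linear operator. No regularity of $U$ or of $\partial\Omega$ is assumed beyond lower semicontinuity of $U$. For $U\equiv0$, every ball of a Hilbert space is an extension domain, while the unit ball of the classical Wiener space and infinite dimensional cubes are not.
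\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $X$ is an infinite dimensional separable Banach space, $\mu$ is a non-degenerate centered Gaussian measure on $X$, and $H$ is its Cameron--Martin space, with norm $|\cdot|_H$ and closed unit ball $B_H$. Given a convex set $\Omega\subseteq X$ and a measure $\nu=e^{-U}\mu$ with $U$ convex, we ask whether the restriction map
\begin{equation}\label{restr}
W^{1,p}(X,\nu)\longrightarrow W^{1,p}(\Omega,\nu)
\end{equation}
is onto. When it is, $\Omega$ is called a \emph{$W^{1,p}$-extension domain}. The Sobolev spaces are those of the Malliavin calculus (see Section \ref{prelim}).

For the Lebesgue measure in $\R^n$, bounded open convex sets are extension domains by the theorem of Calder\'on and Stein (see \cite{Ste70}, and \cite{Jon81} for more general sets). Haj\l asz, Koskela and Tuominen \cite{HKT08} proved that every extension domain satisfies the measure density condition $|\Omega\cap B(x,r)|\ge cr^n$ for $x\in\Omega$ and $r\le 1$, and used it to characterize extension domains for $p>1$.

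In infinite dimension the situation is different. Bogachev, Pilipenko and Shaposhnikov \cite{BPS14} constructed a convex set for which \eqref{restr} is not onto, and the case of a ball in a Hilbert space was left open. Half-spaces can be treated by reflection (see \cite{BPS14}, \cite{ACF17}). The analysis on convex subsets of Wiener spaces has therefore been developed without extension operators. This applies to the density theorems of Hino \cite{Hin11}, to the trace theory of Celada and Lunardi \cite{CL14}, and to the maximal regularity theorems for the Neumann problem of Da Prato and Lunardi \cite{DPL15} and of Cappa and Ferrari \cite{CF16}, which pass from $\Omega$ to $X$ by penalization. We are not aware of an earlier necessary and sufficient condition for the extension property in this setting, even for $U\equiv0$ and $p=2$.

We work in the framework of \cite{CF16}, with the regularity assumptions removed.

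\begin{hyp}\label{hU}
$U:X\to\R\cup\{+\infty\}$ is convex and lower semicontinuous, and $\nu:=e^{-U}\mu$ is a probability measure.
\end{hyp}

\begin{hyp}\label{hO}
$\Omega\subseteq X$ is a convex Borel set with $\nu(\Omega)>0$.
\end{hyp}

Cameron--Martin balls are null sets, so the density of $\Omega$ at a point has to be measured with a diffusion kernel. Let $T_s$ be the Ornstein--Uhlenbeck semigroup and set
\begin{equation}\label{PK}
P_sf:=\frac{T_s(fe^{-U})}{T_s(e^{-U})},\qquad K_sf:=T_sP_sf .
\end{equation}
Then $K_s$ is a symmetric Markov operator on $L^2(X,\nu)$, equal to $T_{2s}$ when $U\equiv0$. We regard $K_s\one_\Omega(x)$ as the density of $\Omega$ at the point $x$ and at the scale $\sqrt s$. For $E\subseteq X$ we write $E^r:=E+rB_H$.

\begin{defn}\label{thick}
$\Omega$ is \emph{thick} if there are $a\ge1$ and $b>0$ such that
\begin{equation}\label{T}
\nu\big(\Omega\cap E^{a\sqrt s}\big)\ge 2\nu(E)
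\end{equation}
for every $s\in(0,a^{-2}]$ and every Borel set $E\subseteq\Omega\cap\{K_s\one_\Omega\le b\}$.
\end{defn}

The pointwise condition $\inf_{s\le 1}\inf_\Omega K_s\one_\Omega>0$ is the literal analogue of the measure density condition, and it trivially implies thickness. In infinite dimension it turns out to be strictly stronger. Our main result is the following.

\begin{thm}\label{main}
Under Hypotheses \ref{hU} and \ref{hO} the following are equivalent.
\begin{enumerate}
\item $\Omega$ is a $W^{1,p}$-extension domain for some $p\in[1,\infty)$.
\item $\Omega$ is thick.
\item For every $p\in(1,\infty)$ there is a bounded linear operator $\mathcal E:W^{1,p}(\Omega,\nu)\to W^{1,p}(X,\nu)$ such that $\mathcal Eu=u$ $\nu$-a.e.\ in $\Omega$.
\end{enumerate}
The norm of $\mathcal E$ is bounded in terms of $p$, $a$, $b$ and $\nu(\Omega)$ only.
\end{thm}

The proof of (2)$\Rightarrow$(3) also works in $\R^n$, with a bound independent of $n$. We do not know whether thickness suffices for $p=1$. The criterion can be checked on concrete sets, in both directions.

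\begin{thm}\label{ex}
Let $U\equiv0$.
\begin{enumerate}
\item Let $G:X\to\R$ be convex and continuous, with $\inf G<0$ and
\[G(x+z)+G(x-z)\le 2G(x)+M\|z\|_X^2\qquad(x,z\in X)\]
for some $M>0$. Then $\{G\le0\}$ is a $W^{1,p}$-extension domain for all $p\in(1,\infty)$. In particular this holds for every closed ball if $X$ is a Hilbert space, or an $L^q$ space with $2\le q<\infty$.
\item The unit ball of $X=\{x\in\mathscr C[0,1]:x(0)=0\}$, with the sup norm and the Wiener measure, is not a $W^{1,p}$-extension domain for any $p\in[1,\infty)$.
\item No cube $\{|\hat e_k|\le c_k\text{ for all }k\in\N\}$ of positive measure is a $W^{1,p}$-extension domain for any $p\in[1,\infty)$. Here $\hat e_k$ are the coordinates with respect to an orthonormal basis of $H$, and $c_k<\infty$.
\item There is a closed convex thick set with $\inf_{s\le1}\operatorname{ess\,inf}_\Omega K_s\one_\Omega=0$.
\end{enumerate}
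\end{thm}

The classical extension operators average $u$ over cubes of a Whitney covering. They rely on the doubling property, which is not available here. We use instead a stationary Ornstein--Uhlenbeck path ending at $x$. Along the path we follow the conditional probability that the endpoint lies in $\Omega$, and the conditional mean of $u$ given that it does. Roughly, $\mathcal Eu(x)$ is the expected value of this mean at the last time when the probability is not small. Convexity gives dimension free gradient bounds for the conditional means. Thickness gives an estimate of John--Nirenberg type for the number of scales at which the probability is small, and this replaces the bounded overlap of Whitney cubes. The conditional measures that we use are those of Eldan's stochastic localization \cite{Eld13}, and operators like \eqref{PK} were studied by Klartag and Putterman \cite{KP23}. The use of tents and of a nontangential maximal function is modelled on Carleson's embedding theorem (see \cite[Chapter II]{Ste93}).

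Section \ref{prelim} fixes the notation and collects known inequalities, and Section \ref{aver} studies conditional averages. The implication (1)$\Rightarrow$(2) of Theorem \ref{main} is proved in Section \ref{nec}. Sections \ref{carl} and \ref{ext} prove (2)$\Rightarrow$(3), while (3)$\Rightarrow$(1) is obvious. Theorem \ref{ex} is proved in Section \ref{examples}.

\section{Notations and preliminaries}\label{prelim}

Our reference for Gaussian measures is \cite{Bog98}. For $h\in H$, $\hat h$ is the associated measurable linear functional. We fix an orthonormal basis $\{e_k\}$ of $H$ with $\hat e_k\in X^*$. The conjugate exponent of $\alpha>1$ is $\alpha'$. For $s\ge0$ we set $\sigma_s:=\sqrt{1-e^{-2s}}$ and we denote by $\gamma_{s,y}$ the image of $\mu$ under $z\mapsto e^{-s}y+\sigma_sz$, so that $T_sf(y)=\int f\,d\gamma_{s,y}$. For $s>0$ we have
\[\sigma_s\le\sqrt{2s},\qquad e^{-s}/\sigma_s\le 1/\sqrt{2s}.\]

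\subsection{Enlargements along $H$}
If $E$ is a Souslin set, so is $E^r$. Hence $E^r$ and the function $d_H(x,E):=\inf\{r:x\in E^r\}$ are universally measurable. A measurable set invariant under translations along $H$ has $\mu$-measure $0$ or $1$. If $\Phi$ is the standard normal distribution function, the Gaussian isoperimetric inequality \cite[Section 4.3]{Bog98} gives
\begin{equation}\label{iso}
T_s\one_{E^{R\sqrt s}}\ge\Phi\big(\Phi^{-1}(T_s\one_E)+R/\sqrt2\big)\qquad (R>0).
\end{equation}
A measurable function $f$ is \emph{$H$-Lipschitz} with constant $c$ if $|f(x+h)-f(x)|\le c|h|_H$ for $\mu$-a.e.\ $x$ and all $h\in H$. Such a function belongs to $W^{1,q}(X,\mu)$ for all $q<\infty$, its gradient $\gr f$ is given a.e.\ by the directional derivatives, and $|\gr f|_H\le c$ (see \cite[Section 5.11]{Bog98}).

\subsection{Log-concave densities}
We call a Borel function $\ell:X\to[0,\infty)$ \emph{admissible} if it is log-concave and $\ell\le Ce^{x^*}$ for some $C>0$ and $x^*\in X^*$. Since $U$ has a continuous affine minorant, $e^{-U}$ and $\one_\Omega e^{-U}$ are admissible. Gaussian measures are log-concave \cite{Bor74}, so Pr\'ekopa's theorem holds for them: if $\ell(x,z)$ is Borel and log-concave, then $\int\ell(x,z)\,d\mu(z)$ is log-concave. In particular $T_s$ preserves admissibility. A \emph{log-concave perturbation} of $\gamma_{s,y}$, or of $\mu$, is a probability measure having an admissible density with respect to it. We write $\pi(f)=\int f\,d\pi$. The next lemma is well known.

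\begin{lemma}\label{LC}
Let $\pi$ be a log-concave perturbation of $\mu$ and let $f$ be $H$-Lipschitz with constant $c$. For $q\ge1$ and $h\in H$,
\begin{gather}
\pi(|f-\pi(f)|^q)\le C_q\,\pi(|\gr f|_H^q),\label{poin}\\
|\pi(f\hat h)-\pi(f)\pi(\hat h)|\le|h|_H\,\pi(|\gr f|_H),\label{cov}\\
\pi(e^{f-\pi(f)})\le e^{c^2/2}.\label{conc}
\end{gather}
\end{lemma}

\begin{proof}
Consider first the standard Gaussian measure $\gamma$ on $\R^n$. Then \eqref{poin} is Pisier's inequality and \eqref{conc} is Gaussian concentration (see \cite{Pis86}), while \eqref{cov} holds with any $|h|_H$-Lipschitz function $g$ in place of $\hat h$, because
\[\operatorname{Cov}_\gamma(f,g)=\int_0^\infty e^{-t}\int\langle\nabla f,T_t\nabla g\rangle\,d\gamma\,dt.\]
By Caffarelli's theorem \cite{Caf00}, a probability measure with a log-concave density with respect to $\gamma$ is the image of $\gamma$ under a $1$-Lipschitz map. So it satisfies the three inequalities for smooth Lipschitz $f$.

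Now let $\pi=\ell\mu$, and let $\EE_n$ be the conditional expectation under $\mu$ given $\hat e_1,\dots,\hat e_n$. Apply the finite dimensional inequalities to the log-concave density $\EE_n\ell$ and the smooth $c$-Lipschitz function $T_{1/n}\EE_nf$. These converge to $\ell$ in $L^2(X,\mu)$ and to $f$ in every $W^{1,k}(X,\mu)$, respectively. We may thus pass to the limit, using Fatou's lemma for \eqref{conc}.
\end{proof}

By a change of variables, a log-concave perturbation of $\gamma_{s,y}$ satisfies \eqref{poin} with constant $C_q\sigma_s^q$.

\subsection{Sobolev spaces}
Let $\FC$ be the space of the functions $\varphi(x_1^*,\dots,x_n^*)$ with $\varphi\in\mathscr C_b^\infty(\R^n)$ and $x_i^*\in X^*$. On each line parallel to $e_k$ the function $\one_\Omega e^{-U}$ is log-concave, hence locally bounded away from zero in the interior of its support. By the usual argument on lines (see \cite{AR90}), $\gr$ is well defined and closable on $\FC$ as an operator from $L^p(\Omega,\nu)$ to $L^p(\Omega,\nu;H)$, for $1\le p<\infty$. The domain of its closure is $W^{1,p}(\Omega,\nu)$, with the norm $\|u\|_{L^p(\Omega,\nu)}+\|\gr u\|_{L^p(\Omega,\nu;H)}$. For $\Omega=X$ this defines $W^{1,p}(X,\nu)$. These are the spaces of \cite{CF16} when the hypotheses of that paper hold.

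The usual chain rules hold, and the spaces are reflexive for $p>1$. Since $e^{-U}\in L^2(X,\mu)$, $H$-Lipschitz functions belong to $W^{1,p}(X,\nu)$. Inequality \eqref{poin} for $\nu$ extends by density to $w\in W^{1,p}(X,\nu)$ and implies
\begin{equation}\label{poinO}
\|w\|_{L^p(X,\nu)}\le C_p\,\nu(\Omega)^{-1/p}\big(\|\gr w\|_{L^p(X,\nu;H)}+\|w\|_{L^p(\Omega,\nu)}\big).
\end{equation}

\section{Conditional averages}\label{aver}

Hypotheses \ref{hU} and \ref{hO} are in force from now on. For $s>0$ and bounded Borel $f$ we set
\[A_sf:=\frac{T_s(f\one_\Omega e^{-U})}{T_s(\one_\Omega e^{-U})}.\]
The set where the denominator is positive is invariant under translations along $H$, so it has full $\mu$-measure. Outside it we set $A_sf=0$. The operator $P_s$ of \eqref{PK} is the case $\Omega=X$. We also set
\[\theta_s:=P_s\one_\Omega,\qquad \nu_s:=(T_se^{-U})\mu,\]
so that $P_s(\one_\Omega f)=\theta_sA_sf$ and $K_s\one_\Omega=T_s\theta_s$. Item (2) below is a dimension free Harnack inequality of the type introduced by Wang \cite{Wan97}.

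\begin{pro}\label{A}
Let $f$ be bounded and Borel, $u\in\FC$, $y\in X$ and $h\in H$. The following statements hold for $A_s$, and in particular for $P_s$.
\begin{enumerate}
\item The map $h\mapsto A_sf(y+h)$ is smooth, and $|\gr A_sf|_H\le s^{-1/2}\sup|f|$.
\item If $f\ge0$ and $\alpha>1$, then $A_sf(y+h)\le e^{\alpha'|h|_H^2/4s}\big(A_s(f^\alpha)(y)\big)^{1/\alpha}$.
\item $|\gr A_su|_H\le A_s(|\gr u|_H)$.
\item $A_s(|u-A_su(y)|^q)(y)\le C_qs^{q/2}A_s(|\gr u|_H^q)(y)$ for $q\ge1$.
\end{enumerate}
\end{pro}

\begin{proof}
We may assume that the denominator is positive at $y$. Write $\tilde f(z)=f(e^{-s}y+\sigma_sz)$, and let $\pi$ be the log-concave perturbation of $\mu$ with density proportional to $(\one_\Omega e^{-U})(e^{-s}y+\sigma_sz)$. With $c=e^{-s}/\sigma_s$, the Cameron--Martin formula gives
\[A_sf(y+h)=\frac{\pi(\tilde fe^{c(\hat h-\pi(\hat h))})}{\pi(e^{c(\hat h-\pi(\hat h))})}.\]
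This is smooth in $h$, and $\langle\gr A_sf(y),h\rangle_H=c\operatorname{Cov}_\pi(\tilde f,\hat h)$. By \eqref{conc} the variance of $\hat h$ is at most $|h|_H^2$, which gives (1). Item (3) follows from \eqref{cov}, since $c\sigma_s\le1$, and (4) follows from \eqref{poin}. Finally, the denominator above is at least $1$ by Jensen's inequality. H\"older's inequality and \eqref{conc}, applied to the numerator, give (2).
\end{proof}

Taking $\alpha=2$, and using Jensen's inequality for the second estimate, we get for $|h|_H\le R\sqrt s$
\begin{equation}\label{har}
\theta_s(y+h)\le e^{R^2/2}\sqrt{\theta_s(y)},\qquad K_s\one_\Omega(y+h)\le e^{R^2/2}\sqrt{K_s\one_\Omega(y)}.
\end{equation}

\begin{pro}\label{K}
$K_s$ is a contraction on $L^q(X,\nu)$ for $1\le q<\infty$, and it is self-adjoint with $0\le K_s\le I$ on $L^2(X,\nu)$. If $w\in W^{1,q}(X,\nu)$, then $K_sw\in W^{1,q}(X,\nu)$ and, in the norms of $L^q(X,\nu)$,
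\[\|\gr K_sw\|_q\le\|\gr w\|_q,\qquad\|w-K_sw\|_q\le C_q\sqrt s\,\|\gr w\|_q.\]
\end{pro}

\begin{proof}
Give $(x,y)$ the law $\nu(dx)\gamma_{s,x}(dy)$. Since $\mu(dx)\gamma_{s,x}(dy)$ is symmetric, $y$ has law $\nu_s$ and $P_sf(y)=\EE[f(x)\,|\,y]$. Moreover $T_sf(x)=\EE[f(y)\,|\,x]$. So $K_s=P_s^*P_s$, where $P_s:L^2(X,\nu)\to L^2(X,\nu_s)$, and the first assertions follow. For $w\in\FC$, Proposition \ref{A}(3) gives $|\gr K_sw|_H\le K_s(|\gr w|_H)$, and Proposition \ref{A}(4) gives
\[\|w-K_sw\|_q^q\le\EE|w(x)-P_sw(y)|^q\le C_qs^{q/2}\|\gr w\|_q^q.\]
The general case follows by density.
\end{proof}

The next lemma controls $A_sf$ also at points where $\theta_s$ is small, provided that $\theta_s$ is not small on average.

\begin{lemma}\label{step}
Let $1<\alpha<p$, $\beta>0$ and $0\le t\le s/(2p\alpha')$. Let $\pi$ be a log-concave perturbation of $\gamma_{t,y}$ with $\pi(\theta_s)\ge\beta$. Then for every bounded Borel $f\ge0$
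\[\pi\big((A_sf)^p\big)\le C(p,\alpha,\beta)\,\big[\pi\big(P_s(\one_\Omega f^\alpha)\big)\big]^{p/\alpha}.\]
\end{lemma}

\begin{proof}
The case $t=0$ is Jensen's inequality, so let $t>0$. By homogeneity it is enough to bound the left side when $\pi(\theta_sA_s(f^\alpha))\le1$. We have $\pi(\theta_s\ge\beta/2)\ge\beta/2$ and $\pi(\theta_sA_s(f^\alpha)>4/\beta)\le\beta/4$. So $A_s(f^\alpha)\le8/\beta^2$ on a Borel set $S$ with $\pi(S)\ge\beta/4$. Let $d=d_H(\cdot,S)/\sigma_t$, which is finite $\pi$-a.e.\ by the zero--one law. Since $\sigma_t^2\le s/(p\alpha')$, Proposition \ref{A}(2) gives
\[(A_sf)^p\le(8/\beta^2)^{p/\alpha}e^{d^2/4}.\]
By \eqref{conc}, $\pi(\pm(d-\pi(d))\ge r)\le e^{-r^2/2}$ for $r\ge0$. As $d=0$ on $S$, the lower tail bound yields $\pi(d)^2\le2\log(4/\beta)$. The upper tail bound then yields $\pi(e^{d^2/4})\le C(\beta)$.
\end{proof}

\section{Extension domains are thick}\label{nec}

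A bounded extension of a cutoff function with gradient of size $1/R$ may be larger than that function by a factor $1/R$ in $L^p$. The following lemma removes this loss, by letting the cutoff oscillate in a direction along which the data are almost invariant. In the proof of Theorem \ref{main}, this is the only place where we use $\dim X=\infty$.

\begin{lemma}\label{bump}
Let $\Omega$ be a $W^{1,p}$-extension domain, $1\le p<\infty$. There are $c,C>0$ with the following property. If $0<R\le1$ and $E\subseteq\Omega$ is a Borel set with $m:=\nu(E)>0$ and $\nu(\Omega\cap E^R)\le2m$, then there is $\rho\in W^{1,1}(X,\nu)$ such that $0\le\rho\le1$ and
\[\int_E\rho\,d\nu\ge cm,\qquad\int_X\rho\,d\nu\le Cm,\qquad\int_X|\gr\rho|_H\,d\nu\le\frac{Cm}{R}.\]
\end{lemma}

\begin{proof}
The $H$-Lipschitz functions $u_n=(1-d_H(\cdot,E)/R)_+\cos(\hat e_n/R)$ have norm at most $3(2m)^{1/p}/R$ in $W^{1,p}(\Omega,\nu)$. By the open mapping theorem they have extensions $w_n$ with $\|\gr w_n\|_p\le Cm^{1/p}/R$. After truncating and choosing Borel versions, we have $|w_n|\le1$ everywhere and $w_n=\cos(\hat e_n/R)$ everywhere on $E$. Set $t=(2\pi R)^2$ and $v_n=w_n-K_tw_n$. By Proposition \ref{K},
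\[\|v_n\|_p\le Cm^{1/p},\qquad\|\gr v_n\|_p\le Cm^{1/p}/R.\]
So $\rho=\min(1,|v_n|^p)$ satisfies the last two inequalities for every $n$. It remains to find $n$ such that $F_n:=E\cap\{|v_n|\ge1/4\}$ has $\nu(F_n)\ge cm$.

Let $h_n=\pi Re_n$ and $J=\{r\in[-4,4]:|\cos(r/R)|\ge1/2\}$. The standard Gaussian measure $\gamma(J)$ is bounded below by an absolute constant. Suppose that $x\in E$, $x+h_n\in E$ and $\hat e_n(x)\in J$. Then $|w_n(x+h_n)-w_n(x)|\ge1$, while $|K_tw_n(x+h_n)-K_tw_n(x)|\le1/2$ by Proposition \ref{A}(1). So one of $x$, $x+h_n$ lies in $F_n$. The Cameron--Martin density of the translation by $h_n$ is bounded by an absolute constant on $\{|\hat e_n|\le8\}$. Hence, with $\ell=\one_Ee^{-U}$,
\[I_n(\ell):=\int_{\{\hat e_n\in J\}}\min\big(\ell(x),\ell(x+h_n)\big)\,d\mu(x)\le C\nu(F_n).\]
For the same reason $|I_n(\ell)-I_n(\ell')|\le C\|\ell-\ell'\|_{L^1(X,\mu)}$ for every $\ell'$. If $\ell'$ depends on finitely many $\hat e_k$, then $I_n(\ell')=\gamma(J)\int\ell'd\mu$ for large $n$. Such functions are dense in $L^1(X,\mu)$, so $I_n(\ell)\to\gamma(J)m$, and every large $n$ works.
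\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, \textup{(1)$\Rightarrow$(2)}]
Suppose that \eqref{T} fails for some $a\ge1$, $b>0$, $s\le a^{-2}$ and $E\subseteq\Omega\cap\{K_s\one_\Omega\le b\}$. Then $m=\nu(E)>0$, and Lemma \ref{bump} with $R=a\sqrt s$ provides a function $\rho$. By Proposition \ref{K} and the Cauchy--Schwarz inequality for the form $\int fK_sf\,d\nu$,
\begin{align*}
cm&\le\int_EK_s\rho\,d\nu+\|\rho-K_s\rho\|_1\\
&\le\Big(\int_EK_s\one_E\,d\nu\Big)^{1/2}\|\rho\|_2+\frac{Cm}a\le C\Big(\sqrt b+\frac1a\Big)m.
\end{align*}
The constants do not depend on $a$, $b$, $s$, $E$. So \eqref{T} cannot fail if $a$ is large and $b$ is small.
\end{proof}

\section{A Carleson estimate on the path space}\label{carl}

In this section and the next one $\Omega$ is thick, with constants $a$ and $b$. We first strengthen \eqref{T} and transfer it to the measure $\theta_s\nu_s$.

\begin{pro}\label{sparse}
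For every $\eps\in(0,1)$ there are $L_0\ge1$ and $b_1\in(0,1)$, depending only on $\eps,a,b$, such that
\[\int_E\min(\theta_s,b_1)\,d\nu_s\le\eps\int_F\theta_s\,d\nu_s\]
whenever $s\le a^{-2}$ and $E,F$ are $\mu$-measurable sets with $E^{L_0\sqrt s}\subseteq F$.
\end{pro}

\begin{proof}
We prove the inequality with $3\eps$ in place of $\eps$. We may assume that $E$ and $F$ are Borel. We shall use the identity $\int_E\theta_s\,d\nu_s=\int_\Omega T_s\one_E\,d\nu$.

Let $\eta=\eps/2$ and choose $n$ with $2^{-n}\le\eps\eta$. By inner regularity \eqref{T} holds for Souslin sets. By \eqref{har} there is $b'>0$ such that $\{K_s\one_\Omega\le b'\}^{na\sqrt s}\subseteq\{K_s\one_\Omega\le b\}$. Applying \eqref{T} $n$ times we get
\begin{equation}\label{iter}
\nu(D)\le2^{-n}\nu\big(\Omega\cap D^{na\sqrt s}\big)\quad\text{for Borel }D\subseteq\Omega\cap\{K_s\one_\Omega\le b'\}.
\end{equation}
Choose $L_0\ge na$ with $\Phi(\Phi^{-1}(\eta)+L_0/\sqrt2)\ge\max(1/2,1-b'/2)$. Then choose $b''\in(0,1)$ with $e^{L_0^2/2}\sqrt{b''}\le b'/2$.

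Assume first that $E\subseteq\{\theta_s\le b''\}$, and let $D=\Omega\cap\{T_s\one_E>\eta\}$. Since $\Phi$ is log-concave, $r\mapsto\Phi(r+L_0/\sqrt2)/\Phi(r)$ is decreasing. So \eqref{iso} gives $T_s\one_E\le2\eta\, T_s\one_F$ on $\Omega\setminus D$, and
\[\int_{\Omega\setminus D}T_s\one_E\,d\nu\le\eps\int_F\theta_s\,d\nu_s.\]
By \eqref{har} we have $\theta_s\le b'/2$ on $E^{L_0\sqrt s}$. For $x\in D$ this set has $\gamma_{s,x}$-measure at least $1-b'/2$, by \eqref{iso}. Hence $K_s\one_\Omega=T_s\theta_s\le b'$ on $D$, and \eqref{iter} applies. Moreover $T_s\one_F(x+h)\ge T_s\one_E(x)>\eta$ for $x\in D$ and $|h|_H\le na\sqrt s$, because $E+e^{-s}h\subseteq F$. Therefore
\[\int_DT_s\one_E\,d\nu\le\nu(D)\le\frac{2^{-n}}\eta\int_\Omega T_s\one_F\,d\nu\le\eps\int_F\theta_s\,d\nu_s.\]
We have shown that $\int_E\theta_s\,d\nu_s\le2\eps\int_F\theta_s\,d\nu_s$ in this case.

For general $E$ take $b_1=\eps b''$. The previous case applies to $E\cap\{\theta_s\le b''\}$, and on the rest of $E$ we have $\min(\theta_s,b_1)\le\eps\theta_s$.
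\end{proof}

\subsection{The path space}
Fix $p\in(1,\infty)$. From now on constants depend only on $p$, $a$, $b$. For integers $j\ge0$ set
\[\alpha=\frac{1+p}2,\qquad\delta=\frac1{2p\alpha'},\qquad s_j=a^{-2}(1+\delta)^{-j},\qquad t_j=-s_j,\qquad r_j=\sqrt{s_j}.\]
Thus $t_{j+1}-t_j=\delta s_{j+1}$, as required in Lemma \ref{step}.

Let $\xi$ be the coordinate process on $\mathscr C([t_0,0];X)$. Let $\PP^0$ be the law of the stationary Ornstein--Uhlenbeck process, with transition kernels $\gamma_{s,y}$, and let $(\F_t)$ be the usual augmentation of its filtration. This filtration is generated by the independent one dimensional Ornstein--Uhlenbeck processes $\hat e_k(\xi_t)$, so its martingales have continuous versions. Define
\[\PP:=e^{-U(\xi_0)}\PP^0,\qquad\QQ:=\one_\Omega(\xi_0)\PP .\]
We do not normalize $\QQ$, and $\EE$ denotes expectation under $\PP$. We record some consequences of the Markov property and of Bayes' formula.

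For $t<0$ and bounded Borel $f$ we have
\[\EE[f(\xi_0)\,|\,\F_t]=P_{|t|}f(\xi_t),\qquad\EE_\QQ[f(\xi_0)\,|\,\F_t]=A_{|t|}f(\xi_t).\]
In particular $\theta_{|t|}(\xi_t)$ is the density of $\QQ$ with respect to $\PP$ on $\F_t$. It is a quotient of two positive $\PP^0$-martingales, so it has a continuous version $\Theta_t$. By martingale convergence $\Theta_t\to\one_\Omega(\xi_0)$ $\PP$-a.s.\ as $t\uparrow0$. We fix a countable dense set $\mathbb D\subseteq[t_0,0)$ containing all the $t_j$. For $t\in\mathbb D$, the symbol $\Theta_t$ always denotes the everywhere defined function $\theta_{|t|}(\xi_t)$.

If $\tau$ is a stopping time with values in $[t_j,t_{j+1}]$, then under both $\PP$ and $\QQ$
\begin{equation}\label{trans}
\text{the law of $\xi_{t_{j+1}}$ given $\F_\tau$ is a log-concave perturbation of }\gamma_{t_{j+1}-\tau,\xi_\tau}.
\end{equation}
Indeed, the densities are proportional to $T_{s_{j+1}}(e^{-U})$ and $T_{s_{j+1}}(\one_\Omega e^{-U})$, respectively.

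The space $H$ acts on paths by $(S_h\xi)_t=\xi_t+e^th$. For a set of paths $\Gamma$ we write $\Gamma^r=\bigcup_{|h|_H\le r}S_h\Gamma$. For fixed $t\le0$ the process
\begin{equation}\label{Z}
Z^{(t)}:=(\xi_{t'}-e^{t'-t}\xi_t)_{t_0\le t'\le t}
\end{equation}
is invariant under every $S_h$. It is independent of $\xi_t$ under $\PP^0$ by reversibility. The same holds under $\PP$, whose density on $\F_t$ is a function of $\xi_t$. We call a set or a function \emph{$j$-adapted} if it depends only on the restriction of the path to $[t_0,t_j]$.

\subsection{Tents}
A \emph{tent} is a sequence $\Gamma=(\Gamma_j)_{j\ge0}$ of Souslin sets of paths such that $\Gamma_j$ is $j$-adapted and $\Gamma_j^{Lr_j}\subseteq\Gamma_{j+1}$. The number $L$ is its aperture. We set $\Gamma_\infty=\bigcup_j\Gamma_j$, and $\Gamma_j=\emptyset$ for $j<0$.

\begin{lemma}\label{tent}
Let $\eps,L_0,b_1$ be as in Proposition \ref{sparse}, and let
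\[\mathcal L_j=\{\Theta_t<b_1\text{ for some }t\in\mathbb D,\ t\ge t_j\}.\]
Every tent of aperture $L=3L_0$ satisfies $\QQ\big(\bigcup_j(\Gamma_j\cap\mathcal L_j)\big)\le3\eps\,\QQ(\Gamma_\infty)$.
\end{lemma}

\begin{proof}
Let $\Delta_j=\Gamma_j\setminus\Gamma_{j-1}$ and $\Delta_j'=\Gamma_j^{Lr_j}\setminus\Gamma_{j-2}$. Both sets are $j$-adapted, and the tent property gives
\[\Delta_j^{Lr_j}\subseteq\Delta_j'\subseteq\Gamma_{j+1}\setminus\Gamma_{j-2}.\]
Let $\tau$ be the first time $t\ge t_j$ with $\Theta_t\le b_1$, or $\tau=0$ if there is none. On $\{\tau<0\}$ we have $\Theta_\tau=\min(\Theta_{t_j},b_1)$. By optional sampling,
\[\QQ(\Delta_j\cap\mathcal L_j)\le\EE[\one_{\Delta_j}\one_{\{\tau<0\}}\Theta_\tau]\le\EE[\one_{\Delta_j}\min(\Theta_{t_j},b_1)].\]
Fix the value of $Z^{(t_j)}$. The sections of $\Delta_j$ and $\Delta_j'$ in the variable $\xi_{t_j}$ are measurable sets $E,F\subseteq X$ with $E^{L_0r_j}\subseteq F$, because $e^{t_j}\ge1/3$. Since $\xi_{t_j}$ has law $\nu_{s_j}$ and is independent of $Z^{(t_j)}$, Proposition \ref{sparse} gives
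\[\QQ(\Delta_j\cap\mathcal L_j)\le\eps\,\EE[\one_{\Delta_j'}\Theta_{t_j}]=\eps\,\QQ(\Delta_j').\]
The sets $\mathcal L_j$ decrease, so $\bigcup_j(\Gamma_j\cap\mathcal L_j)=\bigcup_j(\Delta_j\cap\mathcal L_j)$. Each path lies in at most three sets $\Delta_j'$, and we conclude by summing over $j$.
\end{proof}

\begin{thm}\label{Carleson}
There are $R\ge1$, $b_*\in(0,1)$ and $C>0$ with the following property. Set
\[\B_j=\{\Theta_t<b_*\text{ for some }t\in\mathbb D\cap[t_j,t_{j+1}]\},\qquad N_j=\sum_{i\ge j}\one_{\B_i}.\]
If $F_j\ge0$ are Borel and $j$-adapted, and $F^*:=\sup_j\sup_{|h|_H\le Rr_j}F_j\circ S_h$, then
\[\Big\|\sum_{j\ge0}\one_{\B_j}2^{N_j}F_{j+1}\Big\|_{L^p(\QQ)}\le C\|F^*\|_{L^p(\QQ)}.\]
\end{thm}

\begin{proof}
Let $\kappa=\sum_{k\ge0}(1+\delta)^{-k/2}$ and fix an integer $m\ge1$ with $(1+\delta)^{m/2}\ge\kappa$. Choose $\eps$ with $3\eps\,4^{p(m+1)}=1/2$, and take $L$ and $b_1$ from Lemma \ref{tent}. Set $R=\kappa L$ and $b_*=b_1^2e^{-R^2}$. By \eqref{har},
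\begin{equation}\label{BL}
\B_j^{Rr_{j+1}}\subseteq\mathcal L_j.
\end{equation}
Any sequence of $i$-adapted Souslin sets $D_i$ generates a tent of aperture $L$, namely $\widehat D_j=\bigcup_{i\le j}D_i^{L(r_i+\dots+r_{j-1})}$. It satisfies
\begin{equation}\label{gen}
D_j\subseteq\widehat D_j,\qquad\widehat D_\infty\subseteq\bigcup_iD_i^{Rr_i}.
\end{equation}

Given a tent $\Gamma$, let $\Gamma'$ be the tent generated by $D_0=\emptyset$ and $D_{j+1}=\Gamma_{j-m}\cap\B_j$. For $j\ge m$ we have $Rr_{j+1}\le Lr_{j-m}$, so \eqref{BL} gives $D_{j+1}^{Rr_{j+1}}\subseteq\Gamma_j\cap\mathcal L_j$. By \eqref{gen} and Lemma \ref{tent},
\[\QQ(\Gamma'_\infty)\le3\eps\,\QQ(\Gamma_\infty).\]
Suppose that a path lies in $\Gamma_i$ and has $N_i\ge m+1$. Let $j$ be the $(m+1)$-th index, counting from $i$, for which it lies in $\B_j$. Then $j-m\ge i$, so the path lies in $\Gamma'_{j+1}$, and $N_{j+1}=N_i-m-1$. By induction on $n$, every tent therefore satisfies
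\[\QQ\Big(\bigcup_i\big(\Gamma_i\cap\{N_i\ge n(m+1)\}\big)\Big)\le(3\eps)^n\QQ(\Gamma_\infty)\qquad(n\ge0).\]

Apply this to the tent generated by the sets $\{F_i>\lambda\}$. By \eqref{gen} its union is contained in $\{F^*>\lambda\}$. Integrating against $p\lambda^{p-1}d\lambda$ we find
\[\int\sup_i\big(F_i^p\one_{\{N_i\ge n(m+1)\}}\big)\,d\QQ\le(3\eps)^n\int(F^*)^p\,d\QQ.\]
Since $\Theta_t\to1$ $\QQ$-a.e., $N_0$ is finite $\QQ$-a.e. Multiplying by $4^{p(n+1)(m+1)}$ and summing over $n$, we obtain
\[\int\sup_i(4^{N_i}F_i)^p\,d\QQ\le2\cdot4^{p(m+1)}\int(F^*)^p\,d\QQ.\]
On $\B_j$ we have $N_j=N_{j+1}+1$, and the indices $j$ for which $\B_j$ occurs give distinct positive values of $N_j$. Hence $\sum_j\one_{\B_j}2^{-N_j}\le1$, and
\[\sum_j\one_{\B_j}2^{N_j}F_{j+1}\le4\sup_i4^{N_i}F_i.\qedhere\]
\end{proof}

\section{The extension operator}\label{ext}

We keep the notation of Section \ref{carl} and set $\beta=b_*^2e^{-R^2}$. Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. For $u\in\FC$ we define functions on the path space by
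\begin{gather}
M_j=A_{s_j}u(\xi_{t_j}),\qquad\chi_j=\chi(\Theta_{t_j}/\beta),\notag\\
Y_0=0,\qquad Y_{j+1}=\chi_jM_{j+1}+(1-\chi_j)Y_j.\label{rec}
\end{gather}
It matters that the weight of $M_{j+1}$ is decided at the earlier time $t_j$. Because of this, an increment of $M$ enters the estimates only after $\Theta$ has already become small.

By Proposition \ref{A}(1), these functions are bounded, and they are smooth with bounded gradient along the action $S_h$. We denote this gradient by $D$, so that $\langle DF,h\rangle_H=\frac d{d\lambda}F\circ S_{\lambda h}|_{\lambda=0}$.

\begin{pro}\label{key}
We have $\big\|\sup_n|DY_n|_H\big\|_{L^p(\PP)}\le C\|u\|_{W^{1,p}(\Omega,\nu)}$.
\end{pro}

\begin{proof}
We may assume $\|u\|_{W^{1,p}(\Omega,\nu)}\le1$. Set $g=|u|+|\gr u|_H$ and
\[g_j=\big(A_{s_j}(g^\alpha)(\xi_{t_j})\big)^{1/\alpha},\qquad d_j=M_{j+1}-M_j,\qquad V_j=M_j-Y_j.\]
Let $\T_j=\{\beta/2<\Theta_{t_j}<\beta\}\subseteq\B_j$. By Proposition \ref{A},
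\[|M_j|+|DM_j|_H\le A_{s_j}g(\xi_{t_j})\le g_j,\qquad|D\chi_j|_H\le Cr_j^{-1}\one_{\T_j}.\]
Differentiating \eqref{rec} gives $DY_{j+1}=\chi_jDM_{j+1}+(1-\chi_j)DY_j+(d_j+V_j)D\chi_j$. By induction, $\sup_n|DY_n|_H\le I_1+C(I_2+I_3)$, where
\begin{gather*}
I_1=\sup_j\one_{\{\Theta_{t_j}>\beta/2\}}A_{s_{j+1}}g(\xi_{t_{j+1}}),\\
I_2=\sum_j\one_{\T_j}\frac{|d_j|}{r_j},\qquad I_3=\sum_j\one_{\T_j}\frac{|V_j|}{r_j}.
\end{gather*}

\emph{Step 1: two preliminary estimates.} Fix $q\in(\alpha,p)$. Proposition \ref{A}(2), with exponent $q/\alpha$, bounds the maximal function $g^*$ of the sequence $(g_j)$ by $C\sup_j\EE_\QQ[g^q(\xi_0)|\F_{t_j}]^{1/q}$. We apply Doob's inequality, and then Theorem \ref{Carleson} with $F_{j+1}=g_j+g_{j+1}$. This gives
\begin{equation}\label{E1}
\|g^*\|_{L^p(\QQ)}\le C,\qquad\Big\|\sum_j\one_{\B_j}(g_j+g_{j+1})\Big\|_{L^p(\QQ)}\le C.
\end{equation}
In particular $\sum_j\int_{\B_j}g_{j+1}^p\,d\QQ\le C$.

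Next, if $f_j\ge0$ is finite and $\F_{t_j}$-measurable, then
\begin{equation}\label{E2}
\EE\Big(\sum_j\one_{\T_j}f_j\Big)^p\le\frac2\beta\int\Big(\sum_j\one_{\T_j}f_j\Big)^pd\QQ.
\end{equation}
To see this, write the $p$-th power as the telescoping sum of the increments of the $p$-th powers of the partial sums. The $j$-th increment is nonnegative, $\F_{t_j}$-measurable and supported in $\T_j$, and there the density $\Theta_{t_j}$ of $\QQ$ exceeds $\beta/2$.

\emph{Step 2: the term $I_1$.} Let $\tau$ be a stopping time with values in $[t_j,t_{j+1}]$ and let $f\ge0$ be bounded and Borel. By \eqref{trans} and Lemma \ref{step},
\begin{equation}\label{E3}
\EE\big[(A_{s_{j+1}}f(\xi_{t_{j+1}}))^p\,\big|\,\F_\tau\big]\le C\,\EE[(\one_\Omega f^\alpha)(\xi_0)\,|\,\F_\tau]^{p/\alpha}\quad\text{on }\{\Theta_\tau\ge\beta/2\}.
\end{equation}
Since this is a statement about the conditional law, $f$ may also depend on an $\F_\tau$-measurable parameter.

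Let $O_j\subseteq\B_j$ be the event that $\Theta_{t_j}>\beta/2$ and $\Theta$ reaches $\beta/2$ during $[t_j,t_{j+1}]$. Let $\tau_j$ be the first time in this interval at which $\Theta\le\beta/2$, or $t_{j+1}$ if there is none. Then $O_j\in\F_{\tau_j}$, and $\Theta_{\tau_j}=\beta/2$ on $O_j$. On $\{\Theta_{t_j}>\beta/2\}\setminus O_j$ we have $\Theta_{t_{j+1}}>\beta/2$. Therefore
\[I_1^p\le\Big(\frac2\beta\sup_j\EE[(\one_\Omega g)(\xi_0)\,|\,\F_{t_j}]\Big)^p+\sum_j\one_{O_j}\big(A_{s_{j+1}}g(\xi_{t_{j+1}})\big)^p.\]
The first term has bounded expectation by Doob's inequality. By \eqref{E3} and Jensen's inequality, the $j$-th term of the sum has expectation at most
\[C\,\EE\big[\one_{O_j}(\Theta_{t_{j+1}}g_{j+1}^\alpha)^{p/\alpha}\big]\le C\,\EE[\one_{O_j}\Theta_{t_{j+1}}g_{j+1}^p]\le C\int_{\B_j}g_{j+1}^p\,d\QQ.\]
By \eqref{E1} we get $\EE I_1^p\le C$.

\emph{Step 3: the term $I_2$.} Let $f_j=\one_{\T_j}|d_j|/r_j$. We use \eqref{E3} with $\tau=t_j$ and $f=|u-M_j|$, and then Proposition \ref{A}(4). This gives
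\[\EE[f_j^p\,|\,\F_{t_j}]\le C\one_{\T_j}g_j^p,\qquad\text{hence}\qquad\EE[f_j\,|\,\F_{t_j}]\le C\one_{\T_j}g_j.\]
By \eqref{E1} and \eqref{E2}, the sum $\Sigma=\sum_j\one_{\T_j}g_j$ satisfies $\EE\Sigma^p\le C$. The partial sums $J_n=\sum_{j<n}f_j$ are bounded and $\F_{t_n}$-measurable, and $J_{j+1}^p-J_j^p\le C(J_j^{p-1}f_j+f_j^p)$. Conditioning on $\F_{t_j}$ and summing over $j<n$, we get
\[\EE J_n^p\le C\,\EE[J_n^{p-1}\Sigma+\Sigma^p].\]
Young's inequality gives $\EE J_n^p\le C\EE\Sigma^p$, so $\EE I_2^p\le C$.

\emph{Step 4: the term $I_3$.} By \eqref{E2} it is enough to bound $I_3$ in $L^p(\QQ)$. We have $V_0=M_0$ and $V_{j+1}=(1-\chi_j)(V_j+d_j)$, with $1-\chi_j\le\one_{\{\Theta_{t_j}<\beta\}}$. Set $F_0=0$ and
\[F_{i+1}=\one_{\{\Theta_{t_i}<\beta\}}\,\frac{|d_i|+\one_{\{i=0\}}|M_0|}{r_i}.\]
Since $r_i/r_j\le2^{j-i}$ for $j\ge i$, and $\{\Theta_{t_k}<\beta\}\subseteq\B_k$, we get
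\[I_3\le\sum_iF_{i+1}\sum_{j\ge i}2^{j-i}\prod_{k=i}^j\one_{\B_k}\le\sum_i\one_{\B_i}2^{N_i}F_{i+1}.\]
By Theorem \ref{Carleson} it remains to bound $F^*$ in $L^p(\QQ)$.

Let $|h|_H\le Rr_{i+1}$. If $\Theta_{t_i}\circ S_h<\beta$, then $\Theta_{t_i}<b_*$ by \eqref{har} and the choice of $\beta$. Moreover $|d_i\circ S_h-d_i|\le2Rr_ig^*$ and $|M_0\circ S_h|\le g^*$. Thus
\[(F^*)^p\le C(g^*)^p+C\sum_i\one_{\{\Theta_{t_i}<b_*\}}\frac{|d_i|^p}{r_i^p}.\]
The sequence $(M_i)$ is a $\QQ$-martingale. We apply \eqref{poin} to the function $A_{s_{i+1}}u$ and to the conditional law \eqref{trans} under $\QQ$, with $\tau=t_i$. Together with Proposition \ref{A}(3) this gives
\[\EE_\QQ[|d_i|^p\,|\,\F_{t_i}]\le Cr_i^p\,\EE_\QQ[g_{i+1}^p\,|\,\F_{t_i}].\]
Hence $\int(F^*)^pd\QQ\le C\int(g^*)^pd\QQ+C\sum_i\int_{\B_i}g_{i+1}^p\,d\QQ\le C$, by \eqref{E1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, \textup{(2)$\Rightarrow$(3)}]
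Let $u\in\FC$. With $Z=Z^{(0)}$ as in \eqref{Z}, we have $\xi_t=e^t\xi_0+Z_t$. Under $\PP$ the variable $\xi_0$ has law $\nu$ and is independent of $Z$. Define
\[w_n(x):=\EE\big[Y_n\big((e^tx+Z_t)_{t_0\le t\le0}\big)\big],\]
so that $w_n(\xi_0)=\EE[Y_n\,|\,\xi_0]$. Translating $x$ by $h\in H$ amounts to applying $S_h$. So $w_n$ is bounded and $H$-Lipschitz, and $\gr w_n(\xi_0)=\EE[DY_n\,|\,\xi_0]$. By Proposition \ref{key},
\begin{equation}\label{wn}
\|\gr w_n\|_{L^p(X,\nu;H)}\le C\|u\|_{W^{1,p}(\Omega,\nu)}.
\end{equation}

Recall that $\Theta_{t_j}\to\one_\Omega(\xi_0)$ $\PP$-a.s. On $\{\xi_0\notin\Omega\}$ we have $\chi_j=0$ for large $j$, so $Y_j$ is eventually constant. On $\{\xi_0\in\Omega\}$ we have $Y_j=M_j$ for large $j$, and $M_j\to u(\xi_0)$ by martingale convergence under $\QQ$. Since $|Y_j|\le\sup|u|$, the functions $w_n$ converge in $L^p(X,\nu)$. Their limit, which we call $\mathcal Eu$, is linear in $u$ and equals $u$ $\nu$-a.e.\ in $\Omega$.

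By reflexivity, $\mathcal Eu$ belongs to $W^{1,p}(X,\nu)$ and satisfies \eqref{wn}. By \eqref{poinO},
\[\|\mathcal Eu\|_{W^{1,p}(X,\nu)}\le C(p,a,b)\,\nu(\Omega)^{-1/p}\|u\|_{W^{1,p}(\Omega,\nu)}.\]
In particular $\mathcal Eu$ depends only on the class of $u$ in $W^{1,p}(\Omega,\nu)$. The operator $\mathcal E$ extends to the whole of $W^{1,p}(\Omega,\nu)$ by density.
\end{proof}

\section{Examples}\label{examples}

We now prove the four statements of Theorem \ref{ex}, in order. Here $U\equiv0$ and $K_s=T_{2s}$. By Theorem \ref{main}, in the first three cases we only have to decide whether the set is thick.

\subsection{Smooth sets and Hilbert balls}
Let $\Omega=\{G\le0\}$. It has nonempty interior, so $\mu(\Omega)>0$. Since $H$ is dense in $X$, there is $h\in H$ with $G(h)=-\eta<0$. For $x\in\Omega$ and $s>0$ let $x'=e^{-s}x+(1-e^{-s})h$. By convexity $G(x')\le-(1-e^{-s})\eta$. Since $\sigma_s^2\le2(1-e^{-s})$, we get
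\[G(x'+\sigma_sz)+G(x'-\sigma_sz)\le0\qquad\text{whenever }\|z\|_X^2\le\eta/M.\]
By the symmetry of $\mu$, the set $S=\{z:x'+\sigma_sz\in\Omega\}$ has
\[\mu(S)\ge c:=\tfrac12\mu(\|z\|_X^2\le\eta/M)>0.\]
Let $\lambda=(1-e^{-s})/\sigma_s\le1$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[T_s\one_\Omega(x)=\mu(S+\lambda h)\ge c^2e^{-|h|_H^2}.\]
If $b$ is smaller than this constant, the only set $E$ in Definition \ref{thick} is the empty set. So $\Omega$ is thick.

For a ball we take $G(x)=\|x-x_0\|_X^2-r^2$. The assumption holds with $M=2$ in a Hilbert space, and with $M=2(q-1)$ in $L^q$ for $2\le q<\infty$. The half-spaces and the sets $\{\int_0^1x^2\le r^2\}$ of the classical Wiener space, considered in \cite{CF16}, are covered as well.

\subsection{The unit ball of the classical Wiener space}
Suppose that $\Omega=\{\|x\|_\infty\le1\}$ is thick, with constants $a$ and $b$. Choose $k=4/b$, and then $\tau\in(0,1/2)$ so small that $4k^2\tau\le b/2$ and $\lambda:=1+ak\sqrt\tau$ satisfies $\lambda^5<2$. The functional $\ell(x)=x(1)-x(1-\tau)$ has variance $\tau$, so $|\ell(h)|\le\sqrt\tau|h|_H$ for $h\in H$. For small $\eta>0$ set
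\[E_\eta=\Omega\cap\{\ell\ge2-\eta\},\qquad s=k^2\eta^2.\]

Let $x\in E_\eta$ and let $y$ have law $\gamma_{2s,x}$. For small $\eta$, the variable $\ell(y)$ has mean at least $2-2\eta$ and variance at most $4s\tau$. So $\ell(y)<2-3\eta$ with probability at most $4k^2\tau$. If $y\in E_{3\eta}$, then $y(1-\tau)\in[-1,-1+3\eta]$. This has probability at most $2/k$, because $y(1-\tau)$ is Gaussian with variance at least $s$. Hence $K_s\one_\Omega\le b$ on $E_\eta$.

Since $\Omega\cap E_\eta^{a\sqrt s}\subseteq E_{\lambda\eta}$, thickness gives $\mu(E_{\lambda\eta})\ge2\mu(E_\eta)$ for all small $\eta$. Therefore $\mu(E_{\lambda^{-n}})=O(2^{-n})$.

On the other hand, the heat kernel of $(-1,1)$ with Dirichlet conditions satisfies $p_t(v,v')\ge c_t(1-|v|)(1-|v'|)$. Consider the paths of $\Omega$ for which both $1+x(1-\tau)$ and $1-x(1)$ lie in $[\eta/4,\eta/2]$. They belong to $E_\eta$, and so $\mu(E_\eta)\ge c(\tau)\eta^5$. This contradicts $\lambda^5<2$.

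\subsection{Cubes}
Let $\Omega=\{|\hat e_i|\le c_i\text{ for all }i\}$ have positive measure, and let $a\ge1$, $b>0$ be given. Choose $k$ with $\Phi(1)^k\le b$. For $n\in\N$ and $\eta>0$ set $y_i=c_i-\hat e_i$ and
\[S_\eta=\Omega\cap\{y_1+\dots+y_n\le\eta\},\qquad\sqrt s=\frac\eta{10an^{3/2}}.\]
Let $E$ be the set of the points of $S_\eta$ at which at least $k$ of $y_1,\dots,y_n$ are at most $\sqrt s$.

As $\eta\to0$ with $n$ fixed, $\mu(S_\eta)$ is asymptotic to a positive multiple of $\eta^n$. Moreover the conditional law of $(y_i/\eta)_{i\le n}$ on $S_\eta$ tends to the uniform law on the simplex. This is the law of $(\zeta_i/(\zeta_0+\dots+\zeta_n))_{1\le i\le n}$, with $\zeta_i$ independent standard exponential variables. The number of its coordinates below $1/(10an^{3/2})$ tends to infinity in probability as $n\to\infty$.

So we can fix $n$ such that $\mu(E)\ge\frac9{10}\mu(S_\eta)$ for all small $\eta$. For such $\eta$,
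\[\mu(\Omega\cap E^{a\sqrt s})\le\mu(S_{\eta(1+1/(10n))})\le(e^{1/10}+o(1))\mu(S_\eta)<2\mu(E).\]
Let $x\in E$. Under $\gamma_{2s,x}$ the coordinates are independent, and each constraint $\hat e_i\le c_i$ with $i\le n$ and $y_i(x)\le\sqrt s$ holds with probability at most $\Phi(\frac12+o(1))$. So $K_s\one_\Omega\le b$ on $E$ for small $\eta$, and $\Omega$ is not thick.

\subsection{An extension domain with points of small density}
Let $\varphi=\sup_{k\ge2}(\hat e_k-k)_+$. This function is convex, lower semicontinuous, finite a.e., $H$-Lipschitz with constant $1$, and constant along $e_1$. Let $\Omega=\{\hat e_1\ge\varphi\}$ and $d=(\varphi-\hat e_1)_+$. For $u\in\FC$ set
\[w(x)=u\big(x+2d(x)e_1\big)\,\big(1-d(x)(1+\varphi(x))\big)_+.\]
Then $w\in W^{1,2}(X,\mu)$ and $w=u$ on $\Omega$. Outside $\Omega$, the map $x\mapsto x+2d(x)e_1$ is a reflection on each line parallel to $e_1$. Where the second factor is not zero, it changes the Gaussian density by a factor $e^{2\varphi d}\le e^2$. The gradient of the second factor is bounded by $C(1+\varphi)$, and $\varphi\le\hat e_1$ on $\Omega$. Hence
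\[\|w\|_{W^{1,2}(X,\mu)}\le C\|u\|_{W^{1,2}(\Omega,\mu)}+C\|\hat e_1u\|_{L^2(\Omega,\mu)}.\]
The Gaussian logarithmic Sobolev inequality passes to $\mu(\cdot\,|\,\Omega)$ as in Lemma \ref{LC}. Since $e^{\hat e_1^2/4}$ is integrable, it bounds the last term by $C\|u\|_{W^{1,2}(\Omega,\mu)}$. So $\Omega$ is a $W^{1,2}$-extension domain, and it is thick by Theorem \ref{main}.

Now fix $n\ge2$. The points $x\in\Omega$ with $k-s\le\hat e_k(x)-\hat e_1(x)\le k$ for $2\le k\le n$ form a set of positive measure. At these points
\[K_s\one_\Omega(x)\le\mu\big(\hat e_k-\hat e_1\le(2n+1)s/\sigma_{2s}\text{ for }2\le k\le n\big),\]
and the right side tends to $1/n$ as $s\to0$. Since $n$ is arbitrary, the proof of Theorem \ref{ex} is complete.

\begin{thebibliography}{99}

\bibitem{ACF17} D. Addona, G. Cappa, S. Ferrari, \emph{On the domain of elliptic operators defined in subsets of Wiener spaces}, arXiv:1706.05260.

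\bibitem{AR90} S. Albeverio, M. R\"ockner, \emph{Classical Dirichlet forms on topological vector spaces: closability and a Cameron--Martin formula}, J. Funct. Anal. 88 (1990), 395--436.

\bibitem{Bog98} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{BPS14} V. I. Bogachev, A. Yu. Pilipenko, A. V. Shaposhnikov, \emph{Sobolev functions on infinite-dimensional domains}, J. Math. Anal. Appl. 419 (2014), 1023--1044.

\bibitem{Bor74} C. Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. 12 (1974), 239--252.

\bibitem{Caf00} L. A. Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. 214 (2000), 547--563.

\bibitem{CF16} G. Cappa, S. Ferrari, \emph{Maximal Sobolev regularity for solutions of elliptic equations in Banach spaces endowed with a weighted Gaussian measure: the convex subset case}, arXiv:1609.07337.

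\bibitem{CL14} P. Celada, A. Lunardi, \emph{Traces of Sobolev functions on regular surfaces in infinite dimensions}, J. Funct. Anal. 266 (2014), 1948--1987.

\bibitem{DPL15} G. Da Prato, A. Lunardi, \emph{Maximal Sobolev regularity in Neumann problems for gradient systems in infinite dimensional domains}, Ann. Inst. Henri Poincar\'e Probab. Stat. 51 (2015), 1102--1123.

\bibitem{Eld13} R. Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013), 532--569.

\bibitem{HKT08} P. Haj\l asz, P. Koskela, H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. 254 (2008), 1217--1234.

\bibitem{Hin11} M. Hino, \emph{Dirichlet spaces on $H$-convex sets in Wiener space}, Bull. Sci. Math. 135 (2011), 667--683.

\bibitem{Jon81} P. W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. 147 (1981), 71--88.

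\bibitem{KP23} B. Klartag, E. Putterman, \emph{Spectral monotonicity under Gaussian convolution}, Ann. Fac. Sci. Toulouse Math. 32 (2023), 939--967.

\bibitem{Pis86} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem{Ste70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem{Ste93} E. M. Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, 1993.

\bibitem{Wan97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields 109 (1997), 417--424.

\end{thebibliography}

\end{document}
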